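\documentclass[a4paper,aps,prd,10pt,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\M{{\cal M}}

\begin{document}
\title{Highly damped quasinormal modes of the Dirac field in the 4D Einstein-Gauss-Bonnet gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental Dirac quasinormal mode of the asymptotically flat $4D$ Einstein-Gauss-Bonnet black hole was computed in [M.~S.~Churilova, arXiv:2004.00513], but the asymptotic spectrum at finite coupling has remained undetermined. Here we find it, with proof, for every multipole number and for the whole black-hole range $-16M^2<\alpha<2M^2$ of nonzero couplings, apart from one critical value $\alpha_*<0$. This value is the unique zero of an explicit integral. For $\alpha_*<\alpha<0$ the overtones follow an oblique direction: their real part grows linearly with the overtone number $n$, with a slope proportional to $|\alpha|^{2/3}$ at small coupling. For $\alpha>0$ and for $\alpha<\alpha_*$ they lie within $O(n^{-3})$ of $-i\kappa(n+1/2)$, where $\kappa$ is the surface gravity, and we obtain the $n^{-3}$ term. There are no other modes of large modulus. We also show that at large multipole numbers the low-lying modes oscillate faster and decay more slowly as $\alpha$ grows, throughout the black-hole range.
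\end{abstract}
\maketitle

\section{Introduction}

The quasinormal spectrum of a black hole is sensitive to higher curvature corrections, and the four-dimensional Einstein-Gauss-Bonnet (EGB) black hole \cite{Glavan,Aoki} has become a standard model for studying this effect. Its bosonic modes were computed in \cite{KZin}. Churilova \cite{Churilova} computed the fundamental Dirac mode for the multipole numbers $k=1,2,3$ by the WKB and time-domain methods. The conclusion was that the real part grows with the coupling $\alpha$, while the damping rate usually decreases.

Later work added a cosmological constant \cite{Devi,Aragon}, massive scalar fields \cite{Lutfuoglu}, and numerical overtones in higher dimensions \cite{Overtones,Batic}. Analytic formulas are available as expansions in the inverse multipole number \cite{KZh}, and such expansions have been justified rigorously for black holes of General Relativity \cite{Iantchenko,HZ}. These methods do not reach the limit of large overtone number $n$ at fixed $k$.

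For the Schwarzschild black hole that limit follows from the monodromy method \cite{Motl}. The Dirac modes are $-i\kappa(n+1/2)+O(n^{-1/2})$, with a known first correction \cite{Khriplovich,Musiri}. The Gauss-Bonnet metric has additional square-root branch points. Daghigh, Kunstatter and Ziprick \cite{Daghigh} found, in five and more dimensions, that these points obstruct the standard method, and left the limit of infinite damping open. The results of \cite{Daghigh,Moura} are perturbative in the coupling and therefore do not see the branch points. For other geometries it has recently been observed that complex singularities can control high overtones \cite{DellaRocca,Hartnoll}; for Dirac fields see \cite{DiracKasner}. To our knowledge, the asymptotic spectrum of the asymptotically flat $4D$ EGB black hole has not been determined.

Here we solve this problem for the massless Dirac field without expanding in $\alpha$ or in $1/k$. In first-order form the Dirac equation has bounded coefficients at the branch points, so exact solutions can be compared at those points themselves. The main work is to prove which branch points govern the spectrum. The answer changes at a critical coupling $\alpha_*$.

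In Sec.~II we describe the metric and define $\alpha_*$. In Sec.~III we set up the wave equation and continue its potential to the complex plane. The main theorem is stated and proved in Sec.~IV. Section~V treats the low-lying modes at large $k$, and the remaining questions are listed in the Conclusions.

\section{The black hole metric and the critical coupling}

With the coupling normalized as in \cite{Churilova}, the metric is
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_2^2,\qquad f=1+\frac{r^2}{\alpha}(1-S),\qquad S=\sqrt{1+\frac{4\alpha M}{r^3}}.
\end{equation}
It describes a non-extremal black hole for $-16M^2<\alpha<2M^2$ \cite{Guo}. We treat it as a fixed background and set $2M=1$, so that $-4<\alpha<1/2$. Introducing $R=r(1+S)/2$, we have
\begin{equation}\label{cubic}
f=1-\frac1R,\qquad rR(R-r)=\frac{\alpha}{2}.
\end{equation}
On either sheet of $S$, the function $f$ can vanish only at $r_\pm=(1\pm\sqrt{1-2\alpha})/2$. We use the notation
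\begin{equation}
\kappa=\frac{f'(r_+)}{2}=\frac{2r_+-1}{2r_+(2-r_+)},\qquad \beta=\frac{\pi}{\kappa},\qquad b=(2|\alpha|)^{1/3},\qquad \eta=e^{i\pi/3}.
\end{equation}
Thus $b<1$ for $\alpha>0$, and $b<2$ for $\alpha<0$. The sheet $\re S\geq0$ is called principal.

The tortoise coordinate $x$, defined by $dx=dr/f$, is real for $r>r_+$ and is continued through the upper half of the principal sheet. In particular, $\im x=\beta/2$ just inside the horizon. We need its values at the following zeros of $S$:
\begin{equation}
X_0=x(b\eta)\quad(\alpha>0);\qquad X_0=x(b),\quad X_1=x(b\eta^2)\quad(\alpha<0).
\end{equation}
We fix the additive constant by $\re X_0=0$ and write $X_0=ih$. For $\alpha<0$ we have $b<r_+$ and $h=\beta/2$.

For the rest of this section let $\alpha<0$, and put
\begin{equation}
L=X_1-\overline{X}_0=X_1+i\beta/2,\qquad D=\re L=\re X_1 .
\end{equation}
For $r\geq b$, Eq.~(\ref{cubic}) gives $2r=R+\sqrt{R^2+b^3/R}$. Hence $dr=[1-q(R/b)]\,dR$, where
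\begin{equation}
q(s)=\frac{(T-1)(T+3)}{4T},\quad T=\sqrt{1+s^{-3}}\quad(s\geq\tfrac12);\qquad q(s)=1\quad(0<s\leq\tfrac12).
\end{equation}
Changing back to the variable $t=r/b$ gives the moments
\begin{equation}
\int_0^\infty q\,ds=1,\qquad c_0:=\int_0^\infty sq\,ds=\frac12+\frac12\int_1^\infty t\left(1-\sqrt{1-t^{-3}}\right)dt=\frac14+\frac18{\rm B}\!\left(\tfrac13,\tfrac12\right)>\frac34 ,
\end{equation}
where ${\rm B}$ is the Euler beta function.

The relation between $r$ and $R$ is invariant when both are multiplied by $\eta^2$. Also, $x-R-\ln(R-1)$ has a real limit $C$ at infinity, independent of the direction. Therefore, for $\varphi=0$ and $\varphi=2\pi/3$,
$$
x(be^{i\varphi})=C+i\pi+\int_0^{\infty e^{i\varphi}}\frac{R\,q(|R|/b)}{R-1}\,dR,
$$
where the pole is passed from above. Taking real and imaginary parts, we obtain
\begin{gather}
D=\frac32\,{\rm PV}\!\!\int_0^\infty\frac{y+y^3}{1-y^3}\,q(y/b)\,dy,\label{D}\\
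\frac\beta2=\pi\left[1-q(1/b)\right],\qquad \im X_1=\pi+\frac{\sqrt3}{2}\int_0^\infty\frac{y+y^2}{1+y+y^2}\,q(y/b)\,dy.\label{ImX}
\end{gather}
In particular, $\beta/2<\pi<\im X_1<\pi+\sqrt3\,b/2$.

\begin{lemma}\label{L1}
The function $D(b)$ has exactly one zero $b_*$ in $(0,2)$. It is positive for $b<b_*$ and negative for $b>b_*$. Moreover,
\begin{equation}\label{Dbound}
D>\tfrac32b^2\left(\tfrac34-b\right),\qquad D=\tfrac32c_0b^2+O(b^3)\quad(b\to0).
\end{equation}
\end{lemma}

We define the critical coupling by $\alpha_*=-b_*^3/2$. Since $b_*>3/4$, in ordinary units $-16M^2<\alpha_*<-27M^2/32$.

\begin{proof}
The function $m=-sq'/q$ vanishes for $s<1/2$. For $s>1/2$, that is, for $1<T<3$,
$$
m=\frac{3(T^2+3)(T+1)}{2T^2(T+3)},\qquad \frac{d\ln m}{dT}=\frac{2}{(T+1)(T+3)}-\frac{6}{T(T^2+3)}<0 .
$$
So $m$ is nondecreasing in $s$ and $m<3$. Since $s^3q\to1/2$ at infinity, it follows that $q<1/(2s^3)$.

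Because $m$ is monotonic, the ratio $q(y/b)/q(1/b)$ is nondecreasing in $b$ for $y>1$ and nonincreasing for $y<1$. The kernel in (\ref{D}) is negative for $y>1$ and positive for $y<1$. Hence $D/q(1/b)$ is strictly decreasing in $b$.

Next let $G(y)=\frac13\ln[(1+y+y^2)/(1-y)^2]$. The kernel equals $G'-1$, so
\begin{equation}\label{DG}
\tfrac23D=\int_0^\infty[G(y)-y]\,d\mu(y),\qquad d\mu=-dq(y/b).
\end{equation}
Here $\mu$ is a probability measure on $y\geq b/2$ with mean $b$. Its density is at most $8/(3b)$, because $-q'=\frac38(T+2/T-3/T^3)(T^2-1)^{1/3}$ increases with $T$. In particular, $D$ is continuous on $(0,2]$.

For $y>1$ the function $G$ decreases and satisfies $G\leq\frac23\ln\frac{y+1}{y-1}$. At $b=2$ this gives
$$
\tfrac23D\leq\tfrac43\int_1^{7/4}G\,dy-2\leq\tfrac23\left(1+\ln\tfrac{11}{3}\right)-2<0 .
$$

Finally, $G(y)=G(1/y)$, and for $y<1$ we have $G=\sum y^j/j$, summed over $j\geq1$ not divisible by three. Thus $G-y\geq\phi$, where $\phi=y^2/2$ for $y\leq1$ and $\phi=y^{-1}+y^{-2}/2-y$ for $y\geq1$. Integrating by parts,
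$$
\int\phi\,d\mu=c_0b^2-\int_1^\infty\left(y+1+y^{-2}+y^{-3}\right)q(y/b)\,dy .
$$
The last integral lies between $0$ and $39b^3/40$. Also $\int(G-y-\phi)\,d\mu=O(b^3)$, because $d\mu\leq\frac32b^3y^{-4}dy$. This proves (\ref{Dbound}), and hence $D>0$ for small $b$.
\end{proof}

\section{Master wave equation}

\subsection{Boundary conditions}

The separated Dirac equation is $\Psi_\pm''+(\omega^2-V_\pm)\Psi_\pm=0$, with $V_\pm=W^2\pm W'$, $W=k\sqrt f/r$ and $k=1,2,\ldots$ \cite{Churilova}. From now on a prime means $d/dx$. Writing $\Psi_\pm=u\pm v$, we use the first-order form
\begin{equation}\label{sys}
u'=-i\omega u+Wv,\qquad v'=i\omega v+Wu .
\end{equation}
For solutions $Y=(u,v)$ the Wronskian $[Y_1,Y_2]=u_1v_2-v_1u_2$ is constant.

Near the horizon $W$ is an odd holomorphic function of $e^{\kappa x}$. Frobenius series in this variable give two solutions,
$$
Y_{\rm in}\simeq e^{-i\omega x}(1,0),\qquad N\simeq e^{i\omega x}(0,1),\qquad [Y_{\rm in},N]=1.
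$$
In the lower half of the $\omega$ plane $N$ is holomorphic, while $Y_{\rm in}$ has at most simple poles at $\omega=-iw_n$, where $w_n=\kappa(n+1/2)$. Since $W(x+i\beta)=-W(x)$, the operator $(\M Y)(x)={\rm diag}(1,-1)\,Y(x+i\beta)$ maps solutions to solutions. It reverses the sign of Wronskians, and
\begin{equation}\label{mono}
\M Y_{\rm in}=e^{\beta\omega}Y_{\rm in},\qquad \M N=-e^{-\beta\omega}N .
\end{equation}

Infinity is an irregular singular point of rank one. The outgoing solution $Y_\infty\simeq e^{i\omega x}(0,1)$ is continued from $\im\omega>0$ through $\omega>0$ in the usual way: it is the solution which decays along rays with $0<\arg(\omega x)<\pi$ \cite{Olver}. Quasinormal modes with $\re\omega>0$ are the zeros of
\begin{equation}
F(\omega)=\left(1+e^{-2\beta\omega}\right)[Y_{\rm in},Y_\infty].
\end{equation}
Those with $\re\omega<0$ are obtained by $\omega\to-\bar\omega$. The function $F$ continues holomorphically across the cut on the negative imaginary axis. Its zeros beyond the cut lie on the next sheet and are not counted as modes.

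\subsection{The potential in the complex plane}

Let $\alpha\neq0,\alpha_*$. Put $X=X_1$ if $\alpha_*<\alpha<0$, and $X=X_0$ otherwise. Let $\theta_*=\arg(X-\overline X_0)$. Thus $\theta_*=\arg L<\pi/2$ in the first case, and $\theta_*=\pi/2$ in the second.

\begin{lemma}\label{L2}
For $\alpha>0$ one has $0<h<\beta/2$. In all cases $W$ continues holomorphically to the strip $|\im x|<h$, and from the strip to each of the following sets.
\begin{enumerate}
\item[(a)] The half-plane $\re x<0$, where $W(x+i\beta)=-W(x)$. For $\alpha>0$ it continues from this half-plane across the open segment between $ih$ and $i(\beta-h)$.
\item[(b)] For small $\delta>0$, a neighbourhood of
$$
\Sigma=\{x\neq X:\ \im x\geq0,\ \ \theta_*-\pi-\delta\leq\arg(x-X)\leq\pi/2+\delta\}.
$$
At infinity in $\Sigma$ one has $r\sim x$ and $W=O(1/x)$.
\end{enumerate}
Near $Z=X_0$ and $Z=X$ there is a convergent expansion
\begin{equation}\label{puiseux}
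W=W_Z+\gamma_Z(x-Z)^{1/2}+d_Z(x-Z)+\ldots,\qquad \gamma_Z^2=3k^2r_Z^{-5},
\end{equation}
where $r_Z$ is the corresponding zero of $S$, and the root is principal in the strip and in $\Sigma$. For $\alpha<0$, $\gamma_Z=\sqrt3\,k\,r_Z^{-5/2}$ with the principal power, and $W_{X_0}$ and $d_{X_0}$ are purely imaginary.
\end{lemma}

\begin{proof}
We invert $x$ on several domains $U$ in which $dx\neq0$. By the argument principle, the number of preimages in $U$ is constant on each component of the complement of $x(\partial U)$. Where this number is one, $r$ and $S$ are holomorphic functions of $x$, and $W$ continues holomorphically. We count preimages near infinity, where $x=r+\ln r+O(1)$, or near the horizon, where $x=(2\kappa)^{-1}\ln(r-r_+)+O(1)$.

The image of the boundary is followed by means of
\begin{equation}\label{dx}
dx=\frac{|R|^2-R}{|R-1|^2}\,dr .
\end{equation}
We also need to know where $R$ can be real. If $R$ is real and $r$ is not, then $r$ and $\bar r$ both solve (\ref{cubic}). Hence $R=2\re r$, $8|r|^2|\re r|=b^3$ and $\re S=4(\re r)^2/|r|^2-1$. On the principal sheet this requires
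\begin{equation}\label{real}
|\re r|<b/2\qquad\mbox{and}\qquad 4|r|^3\leq b^3 .
\end{equation}

\emph{Step 1: $\alpha>0$, the side of infinity.} Let $U_1$ be the upper half of the principal sheet without the closed triangle with vertices $0$, $b/2$, $b\eta$. Its boundary consists of $(r_+,\infty)$ and two paths starting at $b\eta$.

The first path descends vertically to $b/2$ and then runs to $r_+$. On the vertical part $\im R>0$ by (\ref{real}), so $\re x$ decreases by (\ref{dx}). On the real part $f<0$, because $R(b/2)=b<1$, so $\re x$ keeps decreasing.

The second path runs to $0$ and then to $-\infty$. On its first part $R=\eta|R|e^{i\varphi}$ with $0\leq\varphi<\pi/2$. There $\re dx$ has the sign of $-|R|/2+\cos(2\pi/3+\varphi)$, which is negative. On the negative axis $\re R<0$, and again $\re dx<0$.

The images of both paths leave $X_0$ transversally to the imaginary axis and are eventually horizontal. They therefore avoid the sector $|\arg(x-X_0)|\leq\pi/2+\delta$ for small $\delta$. Counting at infinity, every point of this sector with $\im x>0$, other than the vertex, has one preimage.

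\emph{Step 2: $\alpha>0$, the side of the horizon.} Let $U_2$ be the half-plane $\im S<0$, with $r=b(S^2-1)^{-1/3}$ positive for $S>1$. Write $\rho=|R|$ and follow the boundary from $S=0$.
\begin{itemize}
\item From $S=0$ to $S=\pm1$, we have $r=t\eta$ with $t$ increasing, and $R=\rho\eta$. Then $dx$ has the direction $\rho\eta-\eta^2$. At $S=-1$ the value of $x$ is finite.
\item From $S=-1$ to $S=-\infty$, we have $r=t\eta^2$ with $t$ decreasing, and $R=-\rho\eta^2$. Then $dx$ has the direction $\eta-\rho\eta^2$.
\item Next $r$ runs from $0$ to $r_-$, where $f>0$.
\end{itemize}
Both directions have real part $(\rho+1)/2$, so $\re x>0$ on all these arcs except at $S=0$. The rest of the boundary is mapped to the lines $\im x=\beta/2$ and $\im x=0$.

Since $\re x\to-\infty$ only at $r_+$, a point with $\re x<0$ has one preimage if $0<\im x<\beta/2$, and none if it is outside the closure of this strip. Near $S=0$ we have $x-X_0\sim{\rm const}\cdot S^2$, so $x(U_2)$ contains a small left half-disc centred at $X_0$. This forces $0<h<\beta/2$. The boundary image meets the open segment $(0,i\beta/2)$ only at $X_0$. Schwarz reflection in the two lines now gives (a). Together with Step 1 and its mirror image, we obtain the strip and (b).

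\emph{Step 3: $\alpha<0$, below the level of $X_1$.} Let $U_3$ be the sector $-\pi/3<\arg r<\pi$, cut along $[b,\infty)$ and $\eta^2[b,\infty)$. We continue $S$ from its principal values in $0<\arg r<2\pi/3$. Then $S<0$ on the outer banks of the cuts and on the two bounding rays. The boundary is mapped as follows.
\begin{itemize}
\item The upper bank of $[b,\infty)$ gives the real axis and the half-line $X_0+(-\infty,0]$.
\item On the lower bank $b^3/(4r^2)<R\leq b/2$. Hence $x$ moves from $X_0$ horizontally to the left, through the finite distance $A_1=\int_b^\infty R\,dr/(1-R)>b^2/4$.
\item On $r=t\bar\eta$, with $t$ decreasing from $\infty$ to $0$, we have $R=-\rho\bar\eta$ and $t\rho(t+\rho)=b^3/4$. Here $\im x$ increases, and
$$
\re dx=\frac{\rho(1-\rho)}{2(1+\rho+\rho^2)}\,|dt|\leq\min\left(\frac1{12},\ \frac{b^3}{8t^2},\ \frac{b^{3/2}}{4\sqrt t}\right)|dt| .
$$
Using the first two entries, or the last two, we see that $\re x$ gains at most $A_2=\min(b^{3/2}/\sqrt{24},\ 3b^2/5)$.
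\item From $r=0$ to $r_-<0$, the point $x$ moves horizontally to $\re x=-\infty$.
\item On both banks of $\eta^2[b,\infty)$, the outward direction of $dx$ is $\eta+\rho\eta^2$, so $\im x\geq\im X_1$. The interval $(-\infty,r_-)$ gives a horizontal half-line attached to the end of the image of the outer bank, so it obeys the same inequality.
\end{itemize}
Thus, within $0<\im x<\im X_1$, the boundary image lies in $\im x\geq\beta/2$. It consists of the half-line $X_0+(-\infty,0]$ and a set on which $\re x\leq A_2-A_1$. Points far to the right have one preimage. This gives the strip, and reflection gives (a).

We claim that this part of the boundary image avoids $\Sigma$ for small $\delta$. For $b\geq2/3$ we have $A_2<A_1$. This settles the case $\alpha<\alpha_*$, where $b>3/4$.

For $\alpha_*<\alpha<0$, the line through $\overline X_0$ and $X_1$ has $\re x\geq D\beta/\im L>0$ at heights $\im x\geq\beta/2$. So it suffices to show
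\begin{equation}\label{gap}
A_2-A_1<D\beta/\im L ,
\end{equation}
and only $b<2/3$ needs checking. In that range $q(1/b)<4/27$. By (\ref{ImX}), $\beta/2>2.6$ and $\im X_1<3.8$, whence $\beta/\im L>4/5$. By (\ref{Dbound}), the right-hand side of (\ref{gap}) exceeds $(0.9-1.2b)b^2$. For $b\leq4/9$ this exceeds $0.36b^2$, while $A_2-A_1<0.35b^2$. For $4/9\leq b<2/3$ it exceeds $0.1b^2$, while $A_2-A_1<0.06b^2$. The claim follows.

\emph{Step 4: $\alpha<0$, above the level of $X_1$.} Let $U_4$ be the half-plane $\im r>\sqrt3\,b/2$ of the principal sheet. On its boundary $\im R>0$ by (\ref{real}). To the right of $b\eta^2$, Eq.~(\ref{dx}) then gives $\im x<\im X_1$. To the left of $b\eta^2$ we have $\im S>0$, so $2\pi/3<\arg R<\pi$. There $x$ moves away from $X_1$ in the direction $R-|R|^2$, whose argument lies in $(2\pi/3,\pi)$.

Hence $x$ has a holomorphic inverse near the sector $0\leq\arg(x-X_1)\leq2\pi/3$, $x\neq X_1$. Just below the horizontal side of the sector this inverse agrees with that of Step 3, first for large $\re x$ and then by continuation. For small $\delta$ the sector contains the part of $\Sigma$ with $\im x\geq\im X_1$; when $\alpha<\alpha_*$ this uses $D<0$. This proves (b).

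\emph{Step 5: local expansions.} Near $r_Z$ we use $S$ as the coordinate. With $f_Z=1-2/r_Z\neq0$,
$$
x-Z=\frac{r_ZS^2}{3f_Z}+O(S^3),\qquad W=W_Z+\frac{kS}{r_Z^2\sqrt{f_Z}}+O(S^2).
$$
The local inverse supplies the unique preimages found above, and (\ref{puiseux}) follows.

For $\alpha<0$ we fix the sign on the outward ray from $r_Z$. There $S>0$ and $\arg(x-Z)\to\arg r_Z-\arg f_Z$, with $0<\arg f_Z\leq\pi$. This angle equals $-\pi$ for $r_Z=b$ and lies in $(\pi/3,\pi/2)$ for $r_Z=b\eta^2$. Both values belong to the stated branch, so $\gamma_Z=\sqrt3\,k\,r_Z^{-5/2}$. Finally, $W$ is purely imaginary on $\arg(x-X_0)=-\pi$, where $f<0$. Therefore so are $W_{X_0}$ and $d_{X_0}$.
\end{proof}

\section{Quasinormal modes of Dirac field}

\begin{theorem}
Fix $k\geq1$ and $-4<\alpha<1/2$, with $\alpha\neq0,\alpha_*$, and let $K=3\pi k^2/(8b^5)$. For every sufficiently large integer $n$, the function $F$ has a simple zero $\omega_n$ of the following form.
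\begin{enumerate}
\item For $\alpha_*<\alpha<0$,
\begin{equation}\label{main1}
\omega_n=\frac1L\left[\pi\left(n+\frac13\right)-\frac{3i}{2}\ln\frac{\pi n}{L}+\frac i2\ln K\right]+O\!\left(\frac{\ln n}{n}\right),
\end{equation}
with the principal logarithm. All these zeros are quasinormal modes, and $\re\omega_n\sim\pi nD/|L|^2\to+\infty$.
\item For $\alpha>0$,
\begin{equation}\label{main2}
\omega_n=-iw_n+\frac{iK}{2\beta w_n^3}\left(e^{4ihw_n}-e^{i\pi/3}\right)+O(n^{-4}).
\end{equation}
Infinitely many of these zeros have $\re\omega_n>0$ and thus are quasinormal modes.
\item For $\alpha<\alpha_*$,
\begin{equation}\label{main3}
\omega_n=-iw_n-\frac{iK}{2\beta w_n^3}+O(n^{-4}).
\end{equation}
\end{enumerate}
Outside a sufficiently large disc, $F$ has no other zeros in the quadrant $\re\omega\geq0$, $\im\omega\leq0$.
\end{theorem}

The error terms depend on $k$ and $\alpha$, and the label $n$ need not coincide with the overtone number counted from the fundamental mode. By (\ref{ImX}) and (\ref{Dbound}), the slope of the branch (\ref{main1}) at small negative coupling is, in ordinary units,
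\begin{equation}\label{slope}
\lim_{n\to\infty}\frac{\re\omega_n}{|\im\omega_n|}=\frac{D}{\im L}=\frac{3c_0}{4\pi}\left(\frac{|\alpha|}{2M^2}\right)^{2/3}+O\!\left(\frac{|\alpha|}{M^2}\right).
\end{equation}
It cannot be obtained from a power series in $\alpha$.

The proof combines two classical ideas:
\begin{enumerate}
\item estimates along progressive paths, on which $|e^{i\omega x}|$ is monotonic \cite{Olver};
\item the characterization of the ingoing solution by its monodromy at the horizon \cite{Motl}.
\end{enumerate}
The logarithm in (\ref{main1}) has the same origin as for a real potential with two non-smooth end points \cite{Regge,Zworski}, with the complex number $L$ in the role of their distance.

\subsection{Solutions at large frequency}

We write $z=2i\omega$ and $\omega=|\omega|e^{-i\theta}$. The symbol $\doteq$ means equality up to a factor $1+O(1/\omega)$. A polygonal path, possibly starting at infinity, is called \emph{ascending} if $\im(\omega e)\geq\epsilon|\omega|$ for each of its unit tangents $e$, with a fixed $\epsilon>0$. It is called \emph{descending} if $\im(\omega e)\leq-\epsilon|\omega|$.

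\begin{lemma}\label{L3}
Let $W$ be continuous, bounded and square integrable on an ascending path. For large $|\omega|$ there is a solution of (\ref{sys}), holomorphic in $\omega$, such that $v/u$ vanishes at the initial point and, uniformly on the path, $u\doteq e^{-i\omega x}$ and $v/u=O(1/\omega)$. If the path ends at a point $Z$ with an expansion (\ref{puiseux}), then
\begin{equation}\label{endpoint}
\frac vu(Z)=-\frac1z\left[W_Z+\frac{\sqrt\pi}{2}\gamma_Z\left(\frac1z\right)^{1/2}+\frac{d_Z}{z}\right]+O(z^{-5/2}).
\end{equation}
Here $(1/z)^{1/2}$ is the value of $(x-Z)^{1/2}$ at $x=Z+1/z$, reached from the last segment by a rotation through less than $\pi/2$. On descending paths the same holds with $u\leftrightarrow v$ and $\omega\to-\omega$.
\end{lemma}

\begin{proof}
The ratio $p=v/u$ obeys $p'=zp+W(1-p^2)$, that is,
$$
p(x)=\int^xe^{z(x-y)}W(y)\left[1-p(y)^2\right]dy .
$$
The kernel is bounded by $e^{-2\epsilon|\omega|\ell}$, where $\ell$ is the length of the path between $y$ and $x$. For large $|\omega|$ the right-hand side is therefore a contraction of the ball $\sup|p|\leq1$. Its fixed point is holomorphic in $\omega$ and satisfies $p=O(1/\omega)$.

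Young's inequality gives $\|p\|_2=O(1/\omega)$, so $\int|Wp|\,|dx|=O(1/\omega)$. We take $u=\exp(-i\omega x+\int^xWp\,dy)$ and $v=pu$. At $x=Z$ the term with $p^2$ contributes $O(z^{-3})$. Watson's lemma, with $y=Z+t/z$, then gives (\ref{endpoint}). The last assertion follows from the symmetry of (\ref{sys}).
\end{proof}

The system (\ref{sys}) is regular at $Z$ in the variable $(x-Z)^{1/2}$. Thus solutions are continuous at $Z$, and Wronskians can be evaluated there.

\subsection{The quantization condition}

First let $0\leq\theta\leq\theta_*-\delta/2$. Consider the straight line through $X$ with direction angle $\theta_*-\delta/4$. It is ascending. Apart from the point $X$, where $W$ is continuous, it lies in the sets of Lemma~\ref{L2}. Lemma~\ref{L3}, applied from its two ends, produces the solutions that decay there, namely $Y_{\rm in}$ and $Y_\infty$. Hence $[Y_{\rm in},Y_\infty]\doteq1$, and this sector contains no large zeros of $F$.

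Now let $\theta_*-\delta/2\leq\theta\leq\pi/2+\delta/2$. Then $\re z>0$, and powers of $z$ are taken to be principal. We apply Lemma~\ref{L3} to three solutions.
\begin{itemize}
\item For $Y_\infty$ we descend from infinity to $X$ along the ray $\arg(x-X)=\pi/2+\delta$.
\item For $N$ we descend from $-\infty$ along the real axis, and then to $X$ along the ray $\arg(x-X)=\theta_*-\pi-\delta$. The lemma also describes $N$ on every horizontal half-line in $\re x<0$, since $N$ is the solution that decays to the left.
\item An auxiliary solution $\Phi$ starts at a fixed large $P>0$. The straight segments from $P$ to $0$, $X$, $X_0$ and $\overline X_0$ are ascending.
\end{itemize}
On the real axis we find $[\Phi,N]\doteq1$, and we rescale $\Phi$ so that $[\Phi,N]=1$ exactly.

By (\ref{mono}), the solution $\Phi_2=e^{-\beta\omega}\M\Phi$ also satisfies $[\Phi_2,N]=1$. Hence $\Phi_2=\Phi+\tau N$, where $\tau=[\Phi,\Phi_2]$. Write $Y_{\rm in}=\Phi+aN$. Equation (\ref{mono}) gives $(1+e^{-2\beta\omega})a=\tau$, and we arrive at the exact identity
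\begin{equation}\label{exact}
F=\left(1+e^{-2\beta\omega}\right)[\Phi,Y_\infty]+\tau\,[N,Y_\infty].
\end{equation}

We evaluate the two Wronskians at $X$. In the descending version of (\ref{endpoint}), the root $(-1/z)^{1/2}$ equals $iz^{-1/2}$ for $Y_\infty$ and $-iz^{-1/2}$ for $N$. The terms with $W_X$ and $d_X$ cancel in $[N,Y_\infty]$, and we obtain
\begin{equation}\label{wr}
[\Phi,Y_\infty]\doteq1,\qquad [N,Y_\infty]\doteq-i\sqrt\pi\,\gamma_X\,z^{-3/2}e^{2i\omega X}.
\end{equation}

It remains to find $\tau$. Put $\gamma=\gamma_{X_0}$, and let $p$ be the ratio $v/u$ for $\Phi$. The coefficients of the expansion of $W$ at $\overline X_0$ are the complex conjugates of those at $X_0$.

For $\alpha<0$ we have $\overline X_0=X_0-i\beta$. At this point the ratio $v/u$ for $\Phi_2$ equals $-p(X_0)$. Since $\gamma$ is real, while $W_{X_0}$ and $d_{X_0}$ are imaginary,
\begin{equation}\label{tauneg}
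\tau\doteq-e^{-\beta\omega}\left[p(X_0)+p(\overline X_0)\right]\doteq\sqrt\pi\,\gamma\,z^{-3/2}e^{-\beta\omega}.
\end{equation}

For $\alpha>0$ the points $\overline X_0$ and $X_0-i\beta$ are distinct. By Lemma~\ref{L2}(a), $W$ continues from the left across the segment between them. Take a point to the right of its midpoint, such that the segments from this point to the two ends make the angle $\delta$ with the imaginary axis. For small $\delta$ these segments lie in the domain of that continuation. They are ascending, and so is the horizontal path to the left.

Let $\Phi_1$ be the solution starting at this point, rescaled by a factor $1+O(1/\omega)$ so that $[\Phi_1,N]=1$. The solutions $\Phi$, $\Phi_1$, $\Phi_2$ differ by multiples of $N$, so $\tau=[\Phi,\Phi_1]+[\Phi_1,\Phi_2]$. We evaluate the first term at $\overline X_0$ and the second at $X_0-i\beta$. In each case the two determinations of $\arg(1/z)$ in (\ref{endpoint}) differ by $2\pi$, so only the square-root term survives:
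\begin{equation}\label{taupos}
[\Phi,\Phi_1]\doteq\sqrt\pi\,\bar\gamma\,z^{-3/2}e^{-2h\omega},\qquad [\Phi_1,\Phi_2]\doteq\sqrt\pi\,\gamma\,z^{-3/2}e^{2(h-\beta)\omega}.
\end{equation}

We substitute (\ref{wr})--(\ref{taupos}) into (\ref{exact}), and use $-iz^{-3}=(2\omega)^{-3}$ and the values of $\gamma_Z$. The result is
\begin{equation}\label{cond}
F\doteq\left(1+e^{-2\beta\omega}\right)+\frac{K}{\omega^3}\times
\begin{cases}
\eta\,e^{2i\omega L}, & \alpha_*<\alpha<0,\\
e^{-4h\omega}+\eta\,e^{-2\beta\omega}, & \alpha>0,\\
e^{-2\beta\omega}, & \alpha<\alpha_* .
\end{cases}
\end{equation}
Here the bracket $(1+e^{-2\beta\omega})$ as a whole, and each of the other exponentials, carries its own holomorphic factor $1+O(1/\omega)$.

\subsection{Solution of the quantization condition}

Let $\alpha_*<\alpha<0$. At a zero with $\re\omega\geq0$ the bracket in (\ref{cond}) is bounded, so $e^{2i\omega L}=O(\omega^3)$. This forces $\theta\leq\theta_*+o(1)$. Since $\theta_*<\pi/2$, the term $e^{-2\beta\omega}$ is then exponentially small. In a narrow sector around $\theta=\theta_*$ the equation $F=0$ is therefore equivalent to
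$$
2i\omega L-3\ln\omega+\ln K+\varepsilon(\omega)=2\pi i\left(n+\tfrac13\right),\qquad n\in\mathbb Z,
$$
where $\varepsilon=O(1/\omega)$ is holomorphic.

The left-hand side has derivative $2iL+O(1/\omega)$, so it is injective on a convex far part of the sector. By Rouch\'e's theorem there is a solution for every large positive $n$, and it satisfies $\omega=\pi n/L+O(\ln n)$. Inserting this estimate into the logarithm gives (\ref{main1}).

In the other two cases all the exponentials in (\ref{cond}) are bounded for $\re\omega\geq-1$. A zero in this region must obey $1+e^{-2\beta\omega}=O(\omega^{-3})$, so it has the form $\omega=-iw_n+\Delta$ with $\Delta=O(n^{-3})$. Rouch\'e's theorem gives exactly one zero near each $-iw_n$ with large $n$. Substituting
$$
1+e^{-2\beta\omega}=2\beta\Delta+O(\Delta^2),\qquad \omega^{-3}=-iw_n^{-3}+O(n^{-7}),
$$
we obtain (\ref{main2}) and (\ref{main3}).

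Finally, (\ref{main2}) gives
$$
\re\omega_n=\frac{K}{2\beta w_n^3}\left(\frac{\sqrt3}{2}-\sin4hw_n\right)+O(n^{-4}).
$$
The phase $4hw_n$ advances in steps of $4\pi h/\beta$, which lies strictly between $0$ and $2\pi$. So the sine has zero mean over $n$, and it is below $1/2$ for infinitely many $n$. For all large $n$ of this kind, $\re\omega_n>0$. This completes the proof of the theorem.\hfill$\square$

\medskip
As a formal check of signs and factors, which is not part of the proof, we apply (\ref{exact}) at $\alpha=0$. There $X_0=x(0)=i\pi$ and $W\simeq2^{-3/4}e^{-i\pi/4}k\,(x-i\pi)^{-3/4}$. The same end-point integrals give
$$
\tau[N,Y_\infty]\simeq\tfrac12(1+i)k^2\,\Gamma^2(\tfrac14)\,z^{-1/2}e^{-2\beta\omega},\qquad \Delta\simeq\frac{(1+i)k^2\,\Gamma^2(1/4)}{8\pi\sqrt n}.
$$
This is the Schwarzschild correction found in \cite{Musiri}.

\section{Low-lying modes at large multipole numbers}

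The theorem shows that the growth of $\re\omega$ with $\alpha$, observed in \cite{Churilova} for the fundamental mode, does not extend to high overtones. For fixed $n$ and large $k$, on the other hand, both trends reported there hold in the whole black-hole range.

We use the barrier-top theorem \cite{Sjostrand}; see \cite{Iantchenko} for Dirac potentials and \cite{HZ} for the asymptotically flat setting. Suppose that $g=\sqrt f/r$ is holomorphic in a conic neighbourhood of the real $x$ axis and tends to zero at infinity there. Suppose also that its only real critical point is a nondegenerate maximum. Then, as $k\to\infty$, the modes within a bounded distance of $k\Omega$ are
\begin{equation}\label{eik}
\omega=k\Omega-i\left(n+\tfrac12\right)\lambda+o(1),\qquad n=0,1,\ldots,
\end{equation}
where $\Omega=g$ and $\lambda^2=-g''/g$ at the maximum. This is the familiar eikonal formula, used for the $4D$ EGB metric in \cite{Devi}. We only add its exact dependence on $\alpha$.

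The analyticity assumption follows from the expansions at the horizon and at infinity. For the critical points we have
$$
\frac{d(g^2)}{dr}=\frac{2}{r^3}\left(\frac{3}{2rS}-1\right).
$$
At the horizon $rS=2-r_+<3/2$. The function $(rS)^2=r^2+2\alpha/r$ is convex for $\alpha\geq0$ and increasing for $\alpha<0$. Hence it crosses $9/4$ exactly once, at some $r_c$, and with positive derivative. These two facts read
$$
r_c^3-\tfrac94r_c+2\alpha=0,\qquad r_c^2>\tfrac34 .
$$
So the maximum is nondegenerate, and $dr_c/d\alpha=-2/(3r_c^2-9/4)<0$. Eliminating $\alpha$, we find
\begin{equation}
\Omega^2=\frac{2r_c-1}{r_c^2(2r_c+3)},\qquad \lambda^2=\frac23\,\frac{2r_c-1}{2r_c+3}\left(1-\frac{3}{4r_c^2}\right).
\end{equation}
The derivative $d\Omega/dr_c$ has the sign of $3-4r_c^2<0$, while $\lambda^2$ is a product of positive increasing functions of $r_c$. Therefore $d\Omega/d\alpha>0$ and $d\lambda/d\alpha<0$. For any two couplings in $(-4,1/2)$, any fixed $n$ and all sufficiently large $k$, the larger coupling gives the larger oscillation frequency and the smaller damping rate.

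\section{Conclusions}

We have located all Dirac quasinormal modes of large modulus of the asymptotically flat $4D$ Einstein-Gauss-Bonnet black hole, for every multipole number and at finite coupling. For $\alpha_*<\alpha<0$ the oscillation frequencies are unbounded at fixed $k$, however small the coupling is. For $\alpha>0$ and $\alpha<\alpha_*$ the zeros approach $-i\kappa(n+1/2)$ as $n^{-3}$, compared with $n^{-1/2}$ in the Schwarzschild case. The transition occurs when the complex branch point of the metric and the real curvature singularity have tortoise coordinates with equal real parts.

Several questions remain. We have not treated $\alpha=\alpha_*$ itself, and we have bounded $\alpha_*$ without evaluating it. For $\alpha<\alpha_*$ the term computed in (\ref{main3}) is purely imaginary, so it does not decide on which side of the cut the zeros lie. Our estimates are not uniform as $\alpha\to0$, where a crossover to the Schwarzschild behaviour must take place. Monotonicity of the fundamental mode at small $k$ is still supported only by numerical data. It would also be natural to apply the identity (\ref{exact}) to higher-dimensional Gauss-Bonnet and Lovelock black holes.

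\begin{thebibliography}{99}
\bibitem{Glavan} D.~Glavan and C.~Lin, Phys.\ Rev.\ Lett.\ {\bf 124}, 081301 (2020).
\bibitem{Aoki} K.~Aoki, M.~A.~Gorji and S.~Mukohyama, Phys.\ Lett.\ B {\bf 810}, 135843 (2020).
\bibitem{KZin} R.~A.~Konoplya and A.~F.~Zinhailo, arXiv:2003.01188.
\bibitem{Churilova} M.~S.~Churilova, arXiv:2004.00513.
\bibitem{Devi} S.~Devi, R.~Roy and S.~Chakrabarti, arXiv:2004.14935.
\bibitem{Aragon} A.~Arag\'on, R.~B\'ecar, P.~A.~Gonz\'alez and Y.~V\'asquez, arXiv:2004.05632.
\bibitem{Lutfuoglu} B.~C.~L\"utf\"uo\u{g}lu, arXiv:2603.24424.
\bibitem{Overtones} \emph{Overtones behavior of higher dimensional black holes in the Einstein-Gauss-Bonnet gravity}, arXiv:2503.06775.
\bibitem{Batic} D.~Batic and D.~Dutykh, arXiv:2608.06083.
\bibitem{KZh} R.~A.~Konoplya and A.~Zhidenko, arXiv:2309.02560.
\bibitem{Iantchenko} A.~Iantchenko, arXiv:1407.3654.
\bibitem{HZ} M.~Hitrik and M.~Zworski, arXiv:2406.15924.
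\bibitem{Motl} L.~Motl and A.~Neitzke, Adv.\ Theor.\ Math.\ Phys.\ {\bf 7}, 307 (2003).
\bibitem{Khriplovich} I.~B.~Khriplovich and G.~Yu.~Ruban, Int.\ J.\ Mod.\ Phys.\ D {\bf 15}, 879 (2006).
\bibitem{Musiri} S.~Musiri and G.~Siopsis, arXiv:hep-th/0610170.
\bibitem{Daghigh} R.~G.~Daghigh, G.~Kunstatter and J.~Ziprick, arXiv:gr-qc/0611139.
\bibitem{Moura} F.~Moura and J.~Rodrigues, Nucl.\ Phys.\ B {\bf 993}, 116255 (2023).
\bibitem{DellaRocca} M.~Della Rocca, P.~Pani and A.~P.~Sanna, arXiv:2610.37028.
\bibitem{Hartnoll} S.~A.~Hartnoll and A.~Zhiboedov, arXiv:2611.41791.
\bibitem{DiracKasner} \emph{High-overtone Dirac quasinormal modes probe Kasner transitions and complex singularities}, arXiv:2612.15961.
\bibitem{Guo} M.~Guo and P.-C.~Li, arXiv:2003.02523.
\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974), Chaps.~6 and 7.
\bibitem{Regge} T.~Regge, Nuovo Cimento {\bf 8}, 671 (1958).
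\bibitem{Zworski} M.~Zworski, J.\ Funct.\ Anal.\ {\bf 73}, 277 (1987).
\bibitem{Sjostrand} J.~Sj\"ostrand, \emph{Semiclassical resonances generated by non-degenerate critical points}, Lecture Notes in Math.\ {\bf 1256}, 402 (Springer, Berlin, 1987).
\end{thebibliography}

\end{document}
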